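\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}[2]{[#1,#2]}

\title{A short proof that regular self-dual and self-Petrie-dual maps\\
exist for every valency $d\ge 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fraser, Jeans and \v{S}ir\'a\v{n} proved that for every odd $d\ge5$ there is a
finite regular map of valency $d$ that is both self-dual and self-Petrie-dual.
Their proof uses regular maps on the groups $\mathrm{PSL}(2,p)$, algebraic number
theory and coverings. We give a short self-contained proof that uses only
explicit permutations. It treats all valencies $d\ge4$, odd and even, together.
\end{abstract}

\section{Introduction}

We use the standard algebraic description of regular maps, exactly as in
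\cite{FJS}; see also the survey \cite{Sir}. A \emph{regular map}
$M=(G;x,y,z)$ is a finite group $G$ with three generating involutions $x,y,z$
such that $xy$ is also an involution. The vertices, edges and faces are the
cosets of $\langle y,z\rangle$, $\langle x,y\rangle$ and $\langle z,x\rangle$,
and the \emph{valency} is the order of $yz$. The map is \emph{self-dual} if an
automorphism of $G$ interchanges $x$ with $y$ and fixes $z$. It is
\emph{self-Petrie-dual} if an automorphism of $G$ interchanges $x$ with $xy$
and fixes $y$ and $z$.

\begin{theorem}
For every integer $d\ge4$, and in particular for every odd $d\ge5$, there is a
finite regular, self-dual and self-Petrie-dual map of valency $d$.
\end{theorem}

There is no such map of valency $3$: it would have to be the tetrahedron, whose
Petrie walks have length $4$.

\paragraph{Previous results.}
For even $d$, examples were proposed by Wilson and proved correct by Archdeacon,
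Conder and \v{S}ir\'a\v{n} \cite{ACS}. For odd $d$, only isolated cases were
known at first: $d=15$ \cite{ACS,Jon}, $d=455$ \cite{Jon}, and $5\le d\le19$ by
computations of Conder reported in \cite{FJS}.

The case of all odd $d\ge5$ is the main theorem of Fraser, Jeans and
\v{S}ir\'a\v{n} \cite{FJS}, and theirs is the simplest earlier proof we know of.
It has three stages.
\begin{enumerate}
\item The classification of regular maps on $\mathrm{PSL}(2,q)$, with a criterion
of Erskine, Hri\v{n}\'akov\'a and Jeans \cite{EHJ}, reduces the problem to
finding a primitive $d$-th root of unity $\zeta$ in a suitable finite field with
$3(\zeta+\zeta^{-1})+2=0$.
\item For prime $d$, such a field is found using norms and maximal ideals in
rings of cyclotomic integers. The case $d=9$ is done separately.
\item The remaining valencies are reached by a non-orientable version of a
voltage covering theorem from \cite{ACS}.
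\end{enumerate}
The same paper reports a strategy of Wilson that also leads to a
number-theoretic question, about Chebyshev polynomials over finite fields.

\paragraph{What is new.}
The statement of the Theorem is known; our contribution is a proof that needs
none of these three stages. It relies on no earlier theorem and on no machine
computation, and the factorization of $d$ plays no role.

We do not try to build the two dualities in from the start. It is enough to make
three particular products of involutions have order $d$, because a standard
product construction then supplies the dualities (Lemma~\ref{lem:sym}). This
weaker problem can be solved \emph{additively}: suitable permutation solutions
for $d$ and $d'$ can be joined end to end to give one for $d+d'$. The resulting
construction (Lemma~\ref{lem:perm}) is the new ingredient.

Lemma~\ref{lem:sym} is an instance of Wilson's parallel product \cite{Wil}, and
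the use of such products to force invariance under map operations is well known
\cite{JP,RSW,Jon}. The joining is in the spirit of the coset diagrams of Higman
and Conder \cite{Con}. The idea of obtaining regular maps from small irregular
quotients appears, for example, in \cite{JNS}.

\section{The proof}

The Theorem follows at once from the next two lemmas. A \emph{four-group} is a
group $\{1,a,b,c\}$ in which $a,b,c$ are distinct involutions, so that the
product of any two of them is the third. Permutations are composed from left to
right.

\begin{lemma}\label{lem:sym}
Suppose that a finite group $H$ contains a four-group $\{1,a,b,c\}$ and an
involution $w$ such that $aw$, $bw$ and $cw$ all have order $d\ge4$. Then there
is a finite regular, self-dual and self-Petrie-dual map of valency $d$.
\end{lemma}

\begin{proof}
Let $G$ be the subgroup of $H^6$ generated by the involutions
\[
x=(a,b,a,c,b,c),\qquad y=(b,a,c,a,c,b),\qquad z=(w,w,w,w,w,w).
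\]
Then $xy=(c,c,b,b,a,a)$ is an involution, and every coordinate of $yz$ has order
$d$. So $(G;x,y,z)$ is a regular map of valency $d$.

Permuting the six coordinates by $(1\,2)(3\,4)(5\,6)$ interchanges $x$ with $y$
and fixes $z$. Permuting them by $(1\,6)(2\,4)(3\,5)$ interchanges $x$ with $xy$
and fixes $y$ and $z$. These two automorphisms of $H^6$ therefore preserve $G$,
and they restrict to the required automorphisms of $G$.
\end{proof}

\begin{lemma}\label{lem:perm}
For every $d\ge4$, some finite symmetric group contains a four-group
$\{1,a,b,c\}$ and an involution $w$ such that $aw$, $bw$ and $cw$ all have order
$d$.
\end{lemma}

\begin{proof}
On $\Omega_n=\{0,1,\dots,4n-1\}$ take the four-group given by
\begin{align*}
a&=(0\ 1)(2\ 3)\ \ (4\ 5)(6\ 7)\ \ (8\ 9)(10\ 11)\ \cdots,\\
b&=(0\ 2)(1\ 3)\ \ (4\ 6)(5\ 7)\ \ (8\ 10)(9\ 11)\ \cdots,\\
c&=(0\ 3)(1\ 2)\ \ (4\ 7)(5\ 6)\ \ (8\ 11)(9\ 10)\ \cdots,
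\end{align*}
where the pattern repeats with period $4$. For an involution $u$ of $\Omega_n$
and $t\in\{a,b,c\}$, let $\Gamma(t,u)$ be the multigraph on $\Omega_n$ with one
edge for each transposition of $t$ and one for each transposition of $u$.

Call $u$ a \emph{$d$-block} if its fixed points are exactly the first point $0$
and the last point $4n-1$, and if each of the three graphs $\Gamma(t,u)$
consists of a path on $2d$ points from the first point to the last, possibly
together with some isolated double edges.

\medskip\noindent
\emph{A $d$-block solves the problem for $d$.}
Let $w$ be $u$ with the extra transposition $(0\ \ 4n{-}1)$. For each $t$, this
closes the path into a cycle of length $2d$ whose edges come alternately from
$t$ and $w$. The permutation $tw$ moves the points in even positions two steps
forward along this cycle, and those in odd positions two steps back. It fixes
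both ends of every double edge. So $tw$ is a product of two disjoint $d$-cycles
and has order $d$.

\medskip\noindent
\emph{Blocks add.}
Take a $d$-block on $\Omega_n$ and a $d'$-block on $\Omega_{n'}$. Shift the
second by $4n$, and join it to the first by the extra transposition
$(4n{-}1\ \ 4n)$. For each $t$, this joins the two paths end to end and leaves
the double edges alone. The result is a $(d+d')$-block on $\Omega_{n+n'}$.

\medskip\noindent
\emph{There are $d$-blocks for $d=4,5,6$.}
They are listed below with their three graphs. Each bracket $\e{i}{j}$ is a
transposition of $t$, and $u$ takes the second entry of each bracket to the
first entry of the next.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|c|l|c}
\text{block} & t & \text{path in }\Gamma(t,u) & \text{double edge}\\ \hline
d=4,\ \text{on }\{0,\dots,7\}
 & a & \e01\ \e45\ \e32\ \e67 & \\
u=(1\ 4)(2\ 6)(3\ 5)
 & b & \e02\ \e64\ \e13\ \e57 & \\
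 & c & \e03\ \e56\ \e21\ \e47 & \\ \hline
d=5,\ \text{on }\{0,\dots,11\}
 & a & \e01\ \e45\ \e76\ \e89\ \e{10}{11} & \{2,3\}\\
u=(1\ 4)(2\ 3)(5\ 7)(6\ 8)(9\ 10)
 & b & \e02\ \e31\ \e46\ \e8{10}\ \e9{11} & \{5,7\}\\
 & c & \e03\ \e21\ \e47\ \e56\ \e8{11} & \{9,10\}\\ \hline
d=6,\ \text{on }\{0,\dots,11\}
 & a & \e01\ \e89\ \e54\ \e23\ \e67\ \e{10}{11} & \\
u=(1\ 8)(2\ 4)(3\ 6)(5\ 9)(7\ 10)
 & b & \e02\ \e46\ \e31\ \e8{10}\ \e75\ \e9{11} & \\
 & c & \e03\ \e65\ \e9{10}\ \e74\ \e21\ \e8{11} &
\end{array}
\]
Adding these gives blocks for $8=4+4$, $9=4+5$, $10=4+6$ and $11=5+6$. Adding
further $4$-blocks gives a $d$-block for every $d\ge8$. This proves the lemma
for all $d\ge4$ except $d=7$.

\medskip\noindent
\emph{The case $d=7$.}
On $\{0,\dots,13\}$ take instead
\begin{align*}
a&=(0\ 1)(2\ 3)(4\ 5)(6\ 7)(10\ 11)(12\ 13),\\
b&=(0\ 2)(1\ 3)(4\ 6)(5\ 7)(8\ 9)(12\ 13),\\
c=ab&=(0\ 3)(1\ 2)(4\ 7)(5\ 6)(8\ 9)(10\ 11),\\
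w&=(3\ 8)(5\ 9)(1\ 10)(4\ 11)(2\ 12)(6\ 13).
\end{align*}
Then all three products have order $7$:
\begin{align*}
aw&=(0\ 10\ 4\ 9\ 5\ 11\ 1)(7\ 13\ 2\ 8\ 3\ 12\ 6),\\
bw&=(0\ 12\ 6\ 11\ 4\ 13\ 2)(7\ 9\ 3\ 10\ 1\ 8\ 5),\\
cw&=(0\ 8\ 5\ 13\ 6\ 9\ 3)(7\ 11\ 1\ 12\ 2\ 10\ 4).\qedhere
\end{align*}
\end{proof}

This completes the proof of the Theorem.

\section{Remarks}

Nothing in this section is needed for the proof.

\paragraph{Where the blocks come from.}
A closed-up block describes a small irregular map. Its flags are the points, and
its edges are the orbits of the four-group. The components of $\Gamma(b,w)$,
$\Gamma(a,w)$ and $\Gamma(c,w)$ are its vertices, faces and Petrie walks,
respectively. Adding blocks amounts to gluing two such maps at a corner.

The $4$-block and the $6$-block are maps with one vertex, one face and one
Petrie walk; they have two and three edges. The $5$-block is the source of odd
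valency. It is a vertex carrying a contractible loop, a pendant edge and a
twisted loop. To the valency of that vertex, the length of the long face and the
length of the long Petrie walk, these three edges contribute
\[
(2,1,2)+(1,2,2)+(2,2,1)=(5,5,5).
\]
The remaining vertex, face and Petrie walk each have size $1$, so they do not
affect the three orders.

\paragraph{Where the case $d=7$ comes from.}
Each of the three paths of the $4$-block uses all three transpositions of $u$,
and each has a different one in the middle. For each $t$, replace the middle
transposition $(i\ j)$ of the path in $\Gamma(t,u)$ by $(i\ p_t)(j\ q_t)$. Here
$p_t,q_t$ are new points, fixed by $t$ and interchanged by the other two
involutions of the four-group. Each path then breaks into two paths on
$4+2+1=7$ points.

\paragraph{What the proof does not give.}
The permutations in Lemma~\ref{lem:perm} act on at most $2d+2$ points, so the
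automorphism group of our map is an explicitly generated subgroup of
$(S_{2d+2})^6$. We do not determine its structure. In particular, we do not
reprove the additional fact from \cite{FJS} that for prime $d$ the group can be
taken to be some $\mathrm{PSL}(2,p)$, nor the invariance under hole operators
obtained in \cite{ACS} for even $d$.

\end{document}
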